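\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Saturation and the Sign of the Gluon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study what unitarization does to the twist-two gluon distribution, using the Balitsky-Kovchegov equation with the full leading-order kernel and a running coupling. I prove that the Altarelli-Parisi scaling law holds at large $Q^2$ for moments arbitrarily close to $j=1$, with a coefficient free of pomeron poles. I then determine this coefficient as $j\to1$, where it is universal and vanishes faster than any exponential of $1/(j-1)$. It follows that the gluon distribution grows no faster than $\exp\sqrt{{\rm const}\cdot\log\frac1x}$, but changes sign infinitely often as $x\to0$, however large $Q^2$ may be. The running-coupling resummation of $\log\frac1x$ does not restore positivity.
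\end{abstract}

\section{Introduction}

We shall be concerned with one question only, the fate of the gluon distribution as $x\to0$ at fixed $Q^2$. The reader is expected to know deep inelastic scattering at the level of Espriu's lectures \cite{espriu}. Let us write
\begin{equation}
\rho=\log\frac{Q^2}{\Lambda^2},\quad Y=\log\frac{x_0}{x},\quad \omega=j-1,\quad
\ab=\frac{N_c\alpha_s}{\pi}=\frac1{b\rho},\quad a=\frac1{b\omega},
\end{equation}
with $b=(11N_c-2N_f)/12N_c$. Near $j=1$ the Altarelli-Parisi equations \cite{ap} say that the $j$-th moment of the gluon distribution is $C(\omega)\rho^{a}$. If the input $C(\omega)$ is tame, a saddle point turns this into the double scaling law \cite{das}, a growth like $\exp\sqrt{{\rm const}\cdot Y}$. It is remarked in \cite{espriu} that this growth must eventually conflict with unitarity, that something has to upset the saddle point, and that $\log\frac1x$ corrections must come to matter. What actually happens is left open.

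Much has been learned since. The kernels are known to four loops \cite{four}. The BFKL logarithms \cite{bfkl} have been resummed with a running coupling \cite{ccs,thorne,abf,bfs}, and there is evidence for them in the HERA data \cite{hera}. In this linear theory the moments factorize into a perturbative function and a non-perturbative one. The second carries pomeron poles at $j>1$, so the gluon grows like a power of $1/x$.

Unitarity is restored by the non-linear equations of Gribov, Levin and Ryskin \cite{glr} and of Balitsky and Kovchegov (BK) \cite{bk}. Their solutions are usually analysed by imposing a boundary condition for the linear equation on the saturation line \cite{glr,mt,ks}, or as travelling waves \cite{mp}. The work closest to ours is that of Motyka and Sadzikowski \cite{ms}. At fixed coupling, and to first order in the non-linearity, they found that the BK corrections are mostly of twist two. They concluded that these corrections can be absorbed in the Altarelli-Parisi input if the starting scale lies above the saturation scale.

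No starting scale lies above the saturation scale for all $x$. What, then, is the input that absorbs the corrections to all orders? We define the gluon distribution as the solution of the low-$x$ Altarelli-Parisi equation whose moments agree with those of the BK amplitude as $Q^2\to\infty$, and we prove the following.

\begin{itemize}
\item The moments of the BK amplitude obey the law $C(\omega)\rho^a$ for arbitrarily small $\omega>0$, with $0<C(\omega)<\infty$. The moments of the gluon distribution are holomorphic in the whole half-plane $\re j>1$.

\item As $\omega\to0^+$,
\begin{equation}
C(\omega)=\frac{e^{\kappa a+o(a)}}{\Gamma(a)},\qquad \kappa\simeq0.0186 .
\label{main}
\end{equation}
The number $\kappa$ is given in closed form in (\ref{kappa}). It depends neither on the target nor on the infrared behaviour of the coupling.

\item Averaged over a unit bin in $Y$, the gluon distribution is bounded by a constant times $\exp(\rho+2\sqrt{5Y/b})$. At every $\rho>0$ it changes sign infinitely often. At large $\rho$ it takes negative values before $Y$ reaches a fixed multiple of $\rho^2$.

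\item If the evolution is resummed, the input must vanish at the hard pomeron pole and at infinitely many further points. It cannot be positive either.
\end{itemize}

It is known that renormalized distributions can be negative at low scales \cite{crs}, and it has been argued that they are positive above a few GeV$^2$, within the leading-twist domain \cite{cfh}. Here positivity fails at {\it every} scale once $x$ is small enough. This does not contradict \cite{cfh}, since we follow the distribution into the saturation region.

Some of our tools are borrowed. The Mellin representation is that of \cite{lip,ccs}, and barrier arguments are standard for the reaction-diffusion equations to which BK was related in \cite{mp}. The exponent in (\ref{main}) is the one that a formal matching in the manner of \cite{glr,mt} would suggest. To my knowledge its derivation from the non-linear equation is new, as are the statements on holomorphy and sign.

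We shall use two classical facts \cite{laplace}. Landau's theorem says that the Laplace transform of a non-negative measure is singular at the real point of its abscissa of convergence. Karamata's theorem says that if $f\ge0$ and $\int_0^\infty e^{-\gamma\rho}f\,d\rho\sim c\gamma^{-a}$ as $\gamma\to0^+$, with $a,c>0$, then $\int_0^\rho f\sim c\rho^a/\Gamma(a+1)$.

\section{The Dipole Equation}

At low $x$ the target is probed by a colour dipole of size $r\sim1/Q$. We set $\Lambda=1$ and $\rho=-\log r^2$, and regard functions of $|r|$ also as functions of $\rho$. On a uniform target the dipole amplitude obeys
\begin{equation}
\partial_YN=\ab(\rho)\,\big(KN-B[N]\big),\label{bk}
\end{equation}
where, with $dk=r^2d^2z/[2\pi z^2(r-z)^2]$,
\begin{equation}
KN=\int dk\,[N(z)+N(r-z)-N(r)],\qquad B[N]=\int dk\,N(z)N(r-z).
\end{equation}
The coupling runs with the size of the parent dipole. It equals $1/b\rho$ for $\rho\ge\rho_0>0$. For $\rho\le\rho_0$ it may be any Lipschitz continuation that stays between two positive constants.

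After the angular integration the BFKL operator reads
\begin{equation}
KN(\rho)=\int_0^\infty ds\left[\frac{N(\rho+s)-e^{-s}N(\rho)}{1-e^{-s}}+\frac{N(\rho-s)-N(\rho)}{e^s-1}\right].\label{K}
\end{equation}
Its eigenvalue on $e^{-\mu\rho}$, $0<\mu<1$, is the convex function
\[
\chi(\mu)=2\psi(1)-\psi(\mu)-\psi(1-\mu)=\chi(1-\mu).
\]
We shall need the familiar constants
\begin{equation}
v=\min_\mu\frac{\chi(\mu)}{\mu}=\chi'(\mu_c)\simeq4.883,\qquad \mu_c\simeq0.6275,\qquad\gamma_c=1-\mu_c .
\end{equation}

A small dipole measures the gluon distribution through $N\propto\alpha_s r^2\,xg$. We therefore introduce
\begin{equation}
\phi=e^\rho N,\qquad u=\phi/\ab,\qquad T=e^\rho B[N].
\end{equation}
Up to a constant factor, $u$ is $xg$ with all its corrections included. From (\ref{K}),
\begin{equation}
e^\rho KN=\int_{-\infty}^\rho\phi\,d\rho'+D\phi,\qquad
D\phi=\int_0^\infty ds\,\frac{\phi(\rho+s)+\phi(\rho-s)-2\phi(\rho)}{e^s-1}.\label{D}
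\end{equation}
The first term is the Altarelli-Parisi kernel at low $x$. The symmetric operator $D$, with eigenvalue $\chi(\gamma)-1/\gamma$ on $e^{\pm\gamma\rho}$, holds the rest of BFKL.

The initial amplitude $N_0$ is Lipschitz in $r$, with $0<N_0\le1$ for $r>0$. We assume that, as $\rho\to\infty$,
\begin{equation}
u_0(\rho)\equiv u(0,\rho)=P(\rho)+{\cal O}(\rho^{-2}),\qquad P(\rho)=p_0+p_1\rho+p_2\rho^2 .
\end{equation}
Let $p$ be the degree of $P$, with $p=0$ if $P$ is constant. The case $p=0$ is that of a scale-independent gluon at $x_0$. The models of Golec-Biernat and W\"usthoff and of McLerran and Venugopalan \cite{models} have $p=1$ and $p=2$.

By a solution we mean a function $0\le N\le1$ that is $C^1$ in $Y$, vanishes at $r=0$, and is Lipschitz in $r$ uniformly on bounded intervals of $Y$.\footnote{Such a solution exists. Remove from $dk$ the region where a daughter is shorter than $\epsilon r$. Then (\ref{bk}) is an ordinary differential equation for bounded continuous functions, and its integral form for $1-N$ preserves the interval $[0,1]$. Since $dk$ is dilation invariant, $\partial_\rho N$ obeys the linearized equation with source $(\ab'/\ab)\partial_YN$. Since $|z|+|r-z|\ge|r|$, the truncated $K$ has eigenvalue at most $\chi(\frac12)$ on $|r|$. Also $|\partial_YN|/|r|$ is at most a fixed multiple of the Lipschitz constant of $N$. Gronwall's lemma thus bounds that constant independently of $\epsilon$, and the Arzel\`a-Ascoli theorem gives a solution as $\epsilon\to0$. Uniqueness follows from the comparison principle of the next section.} The letter $M$ will stand for constants that do not depend on $Y$, $\rho$ or $\omega$, except where $\omega$ is held fixed.

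\section{Unitarity Bounds}

Equation (\ref{bk}) preserves order. Let $W$ take values in $[0,1]$, have the same regularity in $r$ as $N$, and be piecewise $C^1$ in $Y$. Suppose that $W\ge N$ at $Y=0$ and that $\partial_YW\ge\ab(KW-B[W])$ wherever $W<1$. Then $W\ge N$ for all $Y$.

To see this, set $d=N-W$ and take $\lambda>\chi(\frac14)\sup\ab$. Suppose that $d$ reaches $\epsilon e^{\lambda Y}|r|^{1/2}$, with $\epsilon>0$. Since $|d|\le{\rm const}\cdot\min(|r|,1)$ on bounded intervals of $Y$, there is a first point of contact, at a finite non-zero $r$. There $W<1$, and
\[
\lambda d\le\partial_Yd\le\ab\int dk\,\big[(1-N(r-z))\,d(z)+(1-W(z))\,d(r-z)-d(r)\big]\le\ab\,\chi(\tfrac14)\,d,
\]
which is absurd. The same argument gives $W\le N$ if the inequalities are reversed, the differential one being needed only where $W>0$.

As a first application take
\begin{equation}
W=\min\big(1,e^{-\mu_c(\rho-R(Y))}\big),\qquad R(Y)=\sqrt{R_0^2+2vY/b},\label{ceiling}
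\end{equation}
with $R_0\ge\rho_0$ so large that $N_0\le W$. The curve $\rho=R(Y)$ is the usual saturation line \cite{glr,mt}. For $\rho>R$ we have $KW\le v\mu_cW$, $\ab\le1/bR$ and $\partial_YW=v\mu_cW/bR$. Hence $N\le W$.

This also controls the non-linear term. $2\pi T$ is the two-dimensional convolution of $N(z)/z^2$ with itself, so the Schwarz inequality gives
\begin{equation}
0\le T(Y,\rho)\le\tfrac12\beta(Y),\qquad \beta(Y)=\int d\rho\,e^\rho N^2\le Me^{R(Y)} .\label{beta}
\end{equation}
The last step uses $\mu_c>\frac12$. For $\rho\le R$ we need a different estimate. By symmetry it is enough to integrate over $|z|\le|r-z|$, where $|r-z|\ge\max(|z|,|r|/2)$. Using $N(r-z)\le1$,
\begin{equation}
B[N]\le M\Big(1+\int_\rho^\infty W d\rho'\Big)\le M(1+R-\rho).\label{Bin}
\end{equation}

Let us now pass to moments,
\[
\tilde f(\omega,\rho)=\int_0^\infty dY\,e^{-\omega Y}f(Y,\rho),\qquad
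\hat f(\omega,\gamma)=\int_{-\infty}^\infty d\rho\,e^{-\gamma\rho}\tilde f(\omega,\rho).
\]
For real $\omega>0$ and $0\le\mu\le1$, the substitution $s=\sqrt{2vY/b}$ and $R\le R_0+s$ reduce $\int dY e^{-\omega Y+\mu R}$ to a Gaussian integral. It is at most $M(1+a)^2e^{av\mu^2/2}$. Integrating (\ref{ceiling})--(\ref{Bin}) first over $\rho$ and then over $Y$, we obtain
\begin{align}
\hat\phi(\omega,\gamma)&\le M_\gamma\,(1+a)^2\,e^{av(1-\gamma)^2/2},&&\gamma_c<\gamma<1,\label{phihat}\\
\hat T(\omega,\gamma)&\le \frac M\gamma\,(1+a)^2\,e^{av(1-\gamma)^2/2},&&0<\gamma\le\tfrac12 .\label{That}
\end{align}
Moreover $\hat T$ is finite for all $0<\gamma<1$, and $\tilde\phi\le{\rm const}\cdot e^{\gamma_c\rho}$ at fixed $\omega$. For complex $\omega$ the same bounds hold with $\omega$ replaced by $\re\omega$. These transforms are thus holomorphic for $\re\omega>0$. In the linear theory they diverge to the left of the pomeron pole, and this is the difference that we shall exploit.

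\section{Moments and Scaling Violations}

Write $1/\ab=b\rho+\delta(\rho)$, so that $\delta$ vanishes for $\rho\ge\rho_0$ and grows at most linearly below. The moments of (\ref{bk}) satisfy, as distributions in $\rho$,
\begin{equation}
(b\omega\rho-D)\tilde\phi=\int_{-\infty}^\rho\tilde\phi\,d\rho'+u_0-\tilde T-\omega\delta\tilde\phi .\label{mom}
\end{equation}
We integrate against $e^{-\gamma\rho}$, with $\gamma_c<\gamma<1$, and let $D$ act on this weight. The result is
\begin{equation}
\partial_\gamma\hat\phi+a\chi(\gamma)\hat\phi=-aS,\qquad S=\hat u_0(\gamma)-\hat T(\omega,\gamma)-\omega I(\omega,\gamma).\label{ode}
\end{equation}
Here $\hat u_0=\int d\rho\,e^{-\gamma\rho}u_0$ and $I=\int d\rho\,e^{-\gamma\rho}\delta\tilde\phi$. For $0<\gamma\le\frac12$,
\begin{equation}
\hat u_0=\sum_{k=0}^2\frac{k!\,p_k}{\gamma^{k+1}}+{\cal O}(1),\qquad |I|\le\frac M{\re\omega}.\label{src}
\end{equation}

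The source $S$ is analytic for $0<\re\gamma<1$, so (\ref{ode}) continues $\hat\phi$ to this whole strip. For real $\omega$ we have $\tilde\phi\ge0$, and by Landau's theorem the integral defining $\hat\phi$ converges there too.

An integrating factor for (\ref{ode}) is $e^{aX}$, where
\begin{equation}
X(\gamma)=\log\frac{\Gamma(1-\gamma)}{\Gamma(\gamma)}-2\gamma_E\gamma=\log\gamma+\tfrac23\zeta(3)\gamma^3+\dots,\qquad X'=\chi .
\end{equation}
Both $X$ and $X-\log\gamma$ increase on $(0,1)$, and $X(\frac12)=-\gamma_E<0$. For $\re a>p$ the quantity
\begin{equation}
c(\omega)=e^{aX(\gamma_1)}\hat\phi(\omega,\gamma_1)+a\int_0^{\gamma_1}d\gamma\,e^{aX(\gamma)}S(\omega,\gamma)\label{c}
\end{equation}
is finite and independent of $\gamma_1\in(0,1)$. Taking $\gamma_1=\frac12$ shows that it is holomorphic in $\omega$. Taking $\gamma_1\to0$ shows that it is the limit of $\gamma^a\hat\phi$ as $\gamma\to0$. In the rest of this section $\omega$ is real and fixed, with $a>p$.

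Clearly $c\ge0$. Could shadowing cancel it altogether? If $c=0$, we may drop the positive term $\hat u_0$ from (\ref{c}) and write
\[
\hat\phi(\omega,\gamma)\le a\,e^{-aX(\gamma)}\int_0^\gamma d\gamma'\,e^{aX(\gamma')}\big(\hat T+\omega|I|\big).
\]
By (\ref{beta}) and (\ref{Bin}), $\hat T\le\tilde\beta/2\gamma+{\cal O}(1)$, with $\tilde\beta(\omega)$ finite. Letting $\gamma\to0$ we find $\int\tilde\phi\,d\rho\le\frac12\tilde\beta$. But $N^2\le N$ gives $\tilde\beta\le\int\tilde\phi\,d\rho$. This would force $\tilde\phi=0$, which is false. Hence $c(\omega)>0$.

Karamata's theorem now gives $\int_{-\infty}^\rho\tilde\phi\sim c\rho^a/\Gamma(a+1)$. The whole right-hand side of (\ref{mom}) behaves in the same way, because $u_0={\cal O}(\rho^p)$ and $\tilde T$ is bounded.

It remains to show that $D$ is negligible on the left-hand side. Let $q=(1+\rho^2)^{(a-1)/2}$, for which $|Dq|\le Mq$. For $\epsilon,\epsilon'>0$ consider
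\[
w=\pm\Big(\tilde\phi-\frac{c}{\Gamma(a)}\,q\Big)-\epsilon q-M_1e^{-\rho/2}-\epsilon'e^{\rho/2}.
\]
There is a $\rho_1>\rho_0$, depending on $\epsilon$ but not on $M_1\ge0$ or $\epsilon'$, such that $(b\omega\rho-D)w<0$ for $\rho\ge\rho_1$. Choose $M_1$ so that $w\le0$ for $\rho\le\rho_1$, whatever the value of $\epsilon'$. Since $\gamma_c<\frac12$, $w\to-\infty$ at both ends. At a positive maximum of $w$ we would have $Dw\le0$, and hence $(b\omega\rho-D)w>0$.\footnote{By (\ref{mom}) the distribution $Dw$ is a continuous function for $\rho>\rho_0$. Smooth $w$ by a convolution, which commutes with $D$, take a maximum of the smoothed function, and pass to the limit.} Therefore $w\le0$ everywhere. Sending $\epsilon'\to0$, then $\rho\to\infty$, then $\epsilon\to0$, we get $\tilde\phi\sim c\rho^{a-1}/\Gamma(a)$.

In terms of $u=b\rho\phi$ this is our first result,
\begin{equation}
\lim_{\rho\to\infty}\frac{\tilde u(\omega,\rho)}{\rho^a}=C(\omega)=\frac{b\,c(\omega)}{\Gamma(a)}>0 .\label{scaling}
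\end{equation}
For $p=0$ it holds for every $\omega>0$, and in general for $0<\omega<1/bp$. Unitarization thus extends the Altarelli-Parisi scaling law all the way down to $j=1$.

\section{The Limit $j\to1$}

For a generic moment $C(\omega)$ depends on the target. As $\omega\to0$, however, the moment is dominated by the saturation front at large $Y$, and the leading exponent can be computed.

Define $E(\gamma)=X(\gamma)+\frac12v(1-\gamma)^2$. Its derivative is $\chi(\mu)-v\mu$, with $\mu=1-\gamma$. This is positive except at $\mu=\mu_c$, so $E$ is strictly increasing. Our constant is
\begin{equation}
\kappa=E(\gamma_c)=\log\frac{\Gamma(\mu_c)}{\Gamma(1-\mu_c)}-2\gamma_E(1-\mu_c)+\tfrac12\mu_c\chi(\mu_c)\simeq0.0186 .\label{kappa}
\end{equation}

Let $a\ge3$ be real, fix $\gamma_1\le\frac12$, and estimate the integral in (\ref{c}). For the terms $\hat u_0$ and $I$ we use (\ref{src}) and $e^{X(\gamma)}\le(\gamma/\gamma_1)e^{X(\gamma_1)}$. For the term $\hat T$ we use (\ref{That}) and $e^{aE(\gamma)}\le M\gamma\,e^{(a-1)E(\gamma_1)}$. This gives
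\begin{equation}
\big|c(\omega)-e^{aX(\gamma_1)}\hat\phi(\omega,\gamma_1)\big|\le Ma^3e^{aE(\gamma_1)} .\label{err}
\end{equation}
If $\gamma_1>\gamma_c$, then (\ref{phihat}) implies $c\le Ma^3e^{aE(\gamma_1)}$. Letting $\gamma_1$ decrease to $\gamma_c$, we get $\limsup a^{-1}\log c\le\kappa$.

For the opposite inequality we take $\gamma_1=\frac14$. Since $E(\frac14)<\kappa$, the error in (\ref{err}) is harmless, and it is enough to prove
\begin{equation}
\liminf_{a\to\infty}\frac1a\log\hat\phi(\omega,\tfrac14)\ge\kappa-X(\tfrac14).\label{goal}
\end{equation}
We do so by placing a small packet underneath $N$. It first rides on the saturation front and is then sent ahead into the dilute region.

Fix $\mu_0\in(\frac12,\mu_c)$ and let $\epsilon=\chi(\mu_0)-\mu_0\chi'(\mu_0)$. This number is positive and tends to zero as $\mu_0\to\mu_c$. The packet is
\begin{equation}
w=m(Y)\,e^{-\mu(Y)\xi}\,h(\xi)^2,\qquad \xi=\rho-Z(Y),\qquad h(\xi)=\Big(1-\frac{\xi^2}{L^2}\Big)_+ .
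\end{equation}
Its position and height evolve according to
\begin{equation}
\dot Z=\ab(Z)\chi'(\mu),\qquad \frac{\dot m}m=\ab(Z)\,[\chi(\mu)-\mu\chi'(\mu)-\epsilon],\label{path}
\end{equation}
starting from $Z(0)=L^2+L+\rho_0$. We keep $\mu=\mu_0$ until the rapidity $Y_0$ at which $Z=a\chi(\mu_0)$. From then on we fix $\mu$ by $\chi(\mu)=Z/a$, so that $\dot\mu=\ab(Z)/a$. We stop at the rapidity $Y_1$ at which $\mu=\frac34$. Because $\chi-\mu\chi'$ is a decreasing function, $m$ is constant up to $Y_0$ and decreases afterwards.

Let us check that $w$ is a lower barrier if $L$ is large, $m(0)$ is small and $a\ge Z(0)$. The constants below are uniform for $\mu_0\le\mu\le\frac34$. The measure $\nu(ds)=e^{-\mu s}ds/|1-e^{-s}|$ on the real line has first moment $-\chi'(\mu)$ and second moment $\chi''(\mu)$. Hence, by (\ref{K}),
\[
Kw=me^{-\mu\xi}\big[\chi h^2-\chi'\,(h^2)'+{\cal L}h^2\big],\qquad
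{\cal L}f=\int\nu(ds)\,[f(\xi+s)-f(\xi)-sf'(\xi)] .
\]
For $|\xi|<L$ we have the identity
\[
{\cal L}h^2=2h\,{\cal L}h+\int\nu(ds)\,[h(\xi+s)-h(\xi)]^2 .
\]
Since $h$ lies above the parabola $1-\xi^2/L^2$, we have ${\cal L}h\ge-\chi''/L^2$. If $L/2\le|\xi|<L$ and $L\ge4$, a jump of length between 1 and 2 towards the centre raises $h$ by at least $1/2L$. The last integral is then at least $c_0/L^2$, with $c_0>0$ independent of $L$.

On the other hand, (\ref{path}) gives
\[
\frac{\partial_Yw}{\ab(\rho)}=\Big(1+\frac\xi Z\Big)me^{-\mu\xi}\Big[\Big(\chi-\epsilon-\frac{\dot\mu\,\xi}{\ab(Z)}\Big)h^2-\chi'\,(h^2)'\Big].
\]
Using $Z\ge L^2$, $a\ge L^2$ and $|(h^2)'|\le4h/L$, we arrive at
\begin{equation}
\frac{Kw-\partial_Yw/\ab(\rho)}{me^{-\mu\xi}}\ge\Big(\epsilon-\frac ML\Big)h^2-\frac{M}{L^2}\,h+\frac{c_0}{L^2}\,\theta\big(|\xi|-\tfrac12L\big).\label{margin}
\end{equation}
Take $L>2M/\epsilon$. The first two terms are then never smaller than $-M^2/2\epsilon L^4$. For $|\xi|\le L/2$, where $h\ge\frac34$, they exceed $\epsilon/8$ if $L$ is large. So for a large fixed $L$ the right-hand side is at least $c_0/2L^2$ wherever $w>0$.

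The non-linear term only involves daughters whose sizes are within a factor $e^L$ of $|r|$. Therefore $B[w]\le M_Lm^2$, and the margin in (\ref{margin}) covers it if $m(0)$ is small. Since $N_0>0$, we can also arrange that $w\le N_0$ at $Y=0$ and that $w\le1$ throughout. Neither $L$ nor $m(0)$ depends on $a$. The comparison principle gives $N\ge w$ for $Y\le Y_1$.

What does the packet contribute to $\hat\phi(\omega,\frac14)=\int dYd\rho\,e^{-\omega Y+3\rho/4}N$? The region $Y_1-1\le Y\le Y_1$, $|\xi|\le1$ gives at least a constant times $e^{J(Y_1)}$, where
\[
J=\log m-\omega Y+\mu Z .
\]
Up to $Y_0$ we have $Z^2=Z(0)^2+2\chi'(\mu_0)Y/b$, and so
\[
J(Y_0)=a\Big[\mu_0\chi(\mu_0)-\frac{\chi(\mu_0)^2}{2\chi'(\mu_0)}\Big]+{\cal O}(1).
\]
After $Y_0$ we have $\ab(Z)\chi(\mu)=\omega$, and (\ref{path}) gives $dJ=a[\chi(\mu)-\epsilon]d\mu$. Letting first $a\to\infty$ and then $\mu_0\to\mu_c$, the ratio $J(Y_1)/a$ tends to
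\[
\tfrac12v\mu_c^2+\int_{\mu_c}^{3/4}\chi(\mu)\,d\mu=\kappa-X(\tfrac14).
\]
This proves (\ref{goal}). Thus $\log c=\kappa a+o(a)$, which is (\ref{main}).

By Stirling's formula the result can also be written as
\begin{equation}
C(\omega)\rho^a=\Big(\frac{e^{1+\kappa}\rho}{a}\Big)^{a}e^{o(a)} .\label{start}
\end{equation}
It has the form of an Altarelli-Parisi evolution from a starting scale $\log(Q_0^2/\Lambda^2)=e^{-1-\kappa}a$. This scale is not free, and it moves to infinity as $j\to1$. At any fixed $Q^2$ the lowest moments are therefore evolved {\it backwards}, over an ever longer distance.

\section{The Gluon Distribution}

Let $g(Y,\rho)$ denote $x$ times the twist-two gluon distribution, normalized like $u$. For $\rho>0$ it obeys the low-$x$ Altarelli-Parisi equation
\[
\partial_\rho g=\frac1{b\rho}\int_0^YdY'\,g+P'(\rho).
\]
The last term stands for the feed from $x>x_0$, and is absent if $p=0$. By (\ref{scaling}), exactly one solution satisfies $\tilde g/\tilde u\to1$ as $\rho\to\infty$ for $a>p$. It is
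\begin{equation}
\tilde g(\omega,\rho)=C(\omega)\rho^a+b\sum_{k=1}^2\frac{a\,k\,p_k}{k-a}\,\rho^k .\label{g}
\end{equation}
We must first make sure that these are the moments of something.

Let $a_0\ge5$ and $\re\omega\ge1/ba_0$. Then $|a|\le a_0$ and $\re a\ge|a|^2/a_0$. Take $\gamma_1=\frac12$ in (\ref{c}), and note that $e^{X(\gamma)}\le2\gamma$ on $(0,\frac12]$. The poles of $\hat u_0$ contribute through
\begin{equation}
a\int_0^{1/2}\frac{d\gamma}{\gamma^{k+1}}\,e^{aX}=\frac{a\,2^{k-a}}{a-k}+a\int_0^{1/2}\frac{d\gamma}{\gamma^{k+1}}\,(e^{aX}-\gamma^a).\label{poles}
\end{equation}
Since $|e^{aX}-\gamma^a|\le M|a|\gamma^3$ and $k\le2$, the last term is holomorphic for $\re a>0$, and is at most $Ma_0^2$. All the other terms of (\ref{c}) are holomorphic for $\re a>0$ as they stand. So the only possible singularities of $C$ are the simple poles $bk^2p_k/(a-k)$, with $k=1,2$. They cancel against the sum in (\ref{g}). Hence $\tilde g$ is holomorphic for $\re j>1$.

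As for its size, (\ref{That}) bounds the $\hat T$ term of (\ref{c}) by
\[
Ma_0^2\,e^{va_0/2}\,\frac{|a|}{\re a}\le \frac{Ma_0^3\,e^{va_0/2}}{|a|}.
\]
Outside the discs $|a-k|<\frac12$, $k=1,2$, the other terms obey the same final bound, by (\ref{phihat}), (\ref{src}) and (\ref{poles}). Stirling's formula and the inequality $t\log(e\rho/t)\le\rho$ give
\[
|\rho^a/\Gamma(a)|\le M|a|\,e^{\rho+\pi|a|/2}\qquad(\re a\ge0).
\]
Now $(v+\pi)/2<5$. Using the maximum principle inside the two discs, we conclude that
\begin{equation}
|\tilde g(\omega,\rho)|\le Me^{\rho+5a_0}\qquad\text{for }\re\omega\ge1/ba_0 .\label{gbound}
\end{equation}
Thus $g$ exists as a distribution supported in $Y\ge0$.

To avoid any question of fine structure, let us bin it. Take any $C^2$ function $\eta\ge0$ with support in $[0,1]$ and unit integral, and let $G$ be the convolution of $g$ with $\eta$ in $Y$. Its transform is $\tilde\eta\tilde g$, and $\tilde\eta={\cal O}(|\omega|^{-2})$. So $G$ is continuous, and the inversion integral along $\re\omega=1/ba_0$ gives $|G|\le M\exp(\rho+5a_0+Y/ba_0)$. Optimizing over $a_0$,
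\begin{equation}
|G(Y,\rho)|\le M\exp\big(\rho+2\sqrt{5Y/b}\big).\label{envelope}
\end{equation}
The double scaling form survives as an upper bound all the way to $x=0$, and a power growth is excluded.

Positivity does not survive. The moments of a positive distribution increase as $\omega$ decreases. But for $p=0$, (\ref{start}) shows that $\tilde g\to0$ as $\omega\to0$. In other words the total number of gluons below $x_0$, defined as this limit, is zero.

More is true, and for every $p$. Fix $\rho>0$ and suppose that $G$ keeps one sign beyond some $Y_2$. Let
\[
\Phi(\omega)=\int_{Y_2}^\infty dY\,e^{-\omega Y}|G|,
\]
which converges for $\omega>0$ by (\ref{envelope}). From (\ref{g}), $\Phi=\Psi\pm\tilde\eta\,C\rho^a$, where $\Psi$ is analytic at $\omega=0$. By (\ref{start}) the second term vanishes faster than any power of $\omega$ as $\omega\to0^+$. Now
\[
\frac{(-1)^n}{\omega^n}\Big[e^{-\omega Y}-\sum_{l<n}\frac{(-\omega Y)^l}{l!}\Big]
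\]
increases to $Y^n/n!$ as $\omega$ decreases to zero. By induction and monotone convergence,
\[
\int_{Y_2}^\infty dY\,Y^n|G|=(-1)^n\Psi^{(n)}(0)\qquad\text{for all }n.
\]
The Taylor series of $\Psi$ has a positive radius of convergence. Therefore $\Phi$ is analytic at $\omega=0$ and coincides with $\Psi$ there. Then $C(\omega)=0$ for small $\omega$, contrary to (\ref{scaling}). We have shown that {\it at every scale the gluon distribution changes sign infinitely often as $x\to0$.}

How small must $x$ be? Let $\rho$ be large and suppose that $G\ge0$ for $Y\le100\,b\rho^2$. Compare the moments with $a=\rho$ and $a=2\rho$. Write $Y=yb\rho^2$. By (\ref{envelope}), both integrands are at most
\[
M\exp\big[\rho\,(1+2\sqrt{5y}-\tfrac12y)\big],
\]
so the contribution of $y>100$ tends to zero as $\rho\to\infty$. Up to this error, the moment with $a=2\rho$ must be the larger of the two. But by (\ref{start}) their logarithms are
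\[
(1+\kappa)\rho+o(\rho)\qquad\text{and}\qquad 2(1+\kappa-\log2)\rho+o(\rho),
\]
and the second is smaller, because $1+\kappa<\log4$. Hence, for all large $Q^2$, $G$ takes negative values before
\begin{equation}
\log\frac{x_0}{x}=100\,b\,\log^2\frac{Q^2}{\Lambda^2}.\label{onset}
\end{equation}
This has the same dependence on $Q^2$ as the saturation line, $Y\simeq b\rho^2/2v$.

The constant 100 is crude. If one ignores the $o(a)$ in (\ref{start}), the saddle point of the inversion integral obeys $Y=ba^2\log(e^\kappa\rho/a)$. This has no real solution beyond $Y=\frac12e^{2\kappa-1}b\rho^2$, about 1.9 times the saturation rapidity. Such a disappearance of the saddle point is the kind of failure anticipated in \cite{espriu}, and I expect the first zero to lie there. I have not proved this.

\section{Resummation}

One may suspect that the negative values merely signal missing powers of $\log\frac1x$ in the anomalous dimension. Let us examine this, taking $p=0$.

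The leading logarithms \cite{jar} give the anomalous dimension as the root $\gamma=\sum_nc_n(\ab/\omega)^n$ of $\ab\chi(\gamma)=\omega$, with $c_1=1$. Since $\gamma\chi(\gamma)=1+2\sum_{k\ge1}\zeta(2k+1)\gamma^{2k+1}$, Lagrange's inversion formula shows that all $c_n\ge0$. If we keep any finite number of terms, the moments that match (\ref{scaling}) are
\[
C(\omega)\rho^a\exp\Big[-\sum_{n\ge2}\frac{c_n\,\ab^{\,n-1}}{(n-1)\,b\,\omega^n}\Big].
\]
They are analytic for $\omega>0$ and tend to zero with $\omega$. Suppose that a non-negative distribution had these moments at large $\omega$. By Landau's theorem it would have them for all $\omega>0$, and it would then vanish identically. So no finite order helps.

The running-coupling resummation \cite{lip,ccs,thorne,abf} replaces $\rho^{a-1}/\Gamma(a)$ by the transform of the homogeneous solution of (\ref{ode}),
\begin{equation}
A(a,\rho)=\int\frac{d\gamma}{2\pi i}\,e^{\gamma\rho-aX(\gamma)} .
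\end{equation}
The contour follows $\re\gamma=\frac12$ between $\frac12\pm i\tau$, and leaves these two points horizontally to the left. On the horizontal parts
\[
\chi=2\psi(1)-2\psi(1-\gamma)+\pi\cot\pi\gamma=-2\log|1-\gamma|+{\cal O}(1).
\]
Hence $A$ is holomorphic for $\re a>0$, and we may choose $\tau$ so large that $\re\chi\le-1$ on those parts. Hankel's formula gives $A\sim\rho^{a-1}/\Gamma(a)$ at large $\rho$. The resummed gluon that matches (\ref{scaling}) is therefore
\begin{equation}
\tilde g_{\rm res}(\omega,\rho)=b\rho\,c(\omega)\,A(a,\rho).\label{res}
\end{equation}

It is well known that $A$ oscillates \cite{ccs,abf}. For completeness, write $X(\frac12+it)=-\gamma_E+i\vartheta(t)$. The derivative $\vartheta'(t)=\chi(\frac12+it)$ decreases from $4\log2$ to $-\infty$ on $t>0$, and has one simple zero $t_0$. Thus $\vartheta(t_0)>0$. The horizontal parts contribute ${\cal O}(e^{a\gamma_E}/a)$, and stationary phase gives, for real $a\to\infty$ at fixed $\rho>0$,
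\[
A=e^{a\gamma_E+\rho/2}\left[\sqrt{\frac2{\pi a|\vartheta''(t_0)|}}\,\cos\Big(a\vartheta(t_0)-t_0\rho-\frac\pi4\Big)+{\cal O}\Big(\frac1a\Big)\right].
\]
So $A$ has infinitely many zeros $\omega_1(\rho)>\omega_2(\rho)>\dots>0$. These are the positions of the poles of the resummed anomalous dimension $\partial_\rho\log(\rho A)$. The first one is the hard pomeron of \cite{ccs,abf}, in the present scheme.

Resummed evolution from a scale $\rho_1$ multiplies the input by $\rho A(a,\rho)/\rho_1A(a,\rho_1)$. A generic input thus acquires poles at the $\omega_n(\rho_1)$, and with them a power growth. We have seen, however, that $c(\omega)$ has no singularities for $\re\omega>0$. The input selected by unitarity must then satisfy the infinite set of sum rules
\begin{equation}
\tilde g_{\rm res}(\omega_n(\rho_1),\rho_1)=0,\qquad n=1,2,\dots
\end{equation}
By Landau's theorem once more, no non-negative distribution has the moments (\ref{res}). Saturation removes the hard pomeron from the twist-two gluon, at the cost of its positivity. The physical amplitude $N$ of course remains positive throughout.

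All this has been proved within equation (\ref{bk}): gluons only, large $N_c$, the leading-order kernel, the parent-dipole coupling and a uniform target. The argument does not cover every factorization scheme. It does not apply if the anomalous dimension has a branch point at $\omega>0$, as the fully summed fixed-coupling series does. Nor does it apply if the most singular term is a negative multiple pole at $\omega=0$, as happens at three loops. The bound (\ref{onset}) is asymptotic and says nothing about HERA kinematics. Whether (\ref{main}) persists, with a corrected $\kappa$, for next-to-leading kernels and a realistic impact-parameter profile remains to be settled.

\end{document}
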